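\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\oQ}{\overline{Q}}
\renewcommand{\d}{\partial}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Heterogeneous and taut ribbons]{One-dimensional von K\'arm\'an models for heterogeneous and for taut elastic ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve the $\Gamma$-convergence theorems of Freddi, Hornung, Mora, and Paroni for narrow von K\'arm\'an plates in two respects. First, we derive the Sadowsky type model for arbitrary bounded measurable elastic moduli. Its density is obtained by averaging across the width first and relaxing afterwards. Second, we find the limit model for a ribbon, extensible or not, that is clamped at both ends, twisted, and nearly taut. It describes the two edges as coupled strings. Its density is explicit for stretched helicoids and in the tension-field regime. For inextensible ribbons it interpolates between the Sadowsky density and a blow-up at a critical shortening, whose exact asymptotics we compute.
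\end{abstract}

\maketitle

\section{Introduction}

A ribbon is a plate whose width $\e$ is small compared with its length $\ell$, so that its energy should be governed by a few functions of the axial variable. Freddi, Hornung, Mora, and Paroni \cite{FHMP18} proved this for the three von K\'arm\'an plate theories of \cite{FJM}. The linearized and the standard theory lead to beam energies. The constrained theory, in which the Hessian of the deflection has zero determinant, leads to
\begin{equation}\label{sad}
\int_I\oQ(w'',\vartheta')\,dx_1 .
\end{equation}
Here $w$ is the deflection of the axis, $\vartheta$ is the angle of twist, and $\oQ$ is the corrected Sadowsky density, which the same authors had found for Kirchhoff ribbons in \cite{FHMP16a,FHMP16b}. Later work has treated viscoelastic \cite{FM}, transversely curved \cite{PP}, and frustrated ribbons \cite{MM}. For Kirchhoff ribbons, end conditions that do not depend on $\e$ are considered in \cite{FHMP22,Sav}.

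Two restrictions remain in \cite{FHMP18}. The first is that the material is homogeneous. The proof given there relaxes the constraint point by point, and this yields a lower bound that is too small when the moduli vary across the width.

The second is that \eqref{sad} cannot describe a ribbon whose ends are pulled apart and twisted, since it does not see end displacements of order $\e^2$. Depending on the tension, such a ribbon is a helicoid, a helicoid with longitudinal wrinkles, or a chain of flat triangles \cite{Gr,CK}. The wrinkled state is described by a tension-field theory in \cite{CDD}, and Kohn and O'Brien \cite{KO} proved a scaling law for its excess energy at fixed width. The triangular pattern was computed numerically in \cite{KSH}, modelled by sharp creases in \cite{BM}, and modelled by cylindrical ridges in \cite{PD}. We know of no rigorous one-dimensional theory that covers these states.

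We remove both restrictions. Let the stretching and the bending energy carry weights $a_\e\in(0,+\infty]$ and $b_\e>0$, where $a_\e=+\infty$ stands for the constrained theory. We obtain two limit models.
\begin{itemize}
\item[({\em HvK})] Let $b_\e=1$ and $\e^4a_\e\to+\infty$. For arbitrary bounded, coercive, measurable moduli the limit is \eqref{sad}, where $\oQ$ is the Sadowsky density of the arithmetic mean of the moduli across the width. This contains the constrained theorem of \cite{FHMP18}.
\item[({\em TvK})] Let $a_\e\to\lambda\in(0,+\infty]$, $b_\e/\e^2\to\beta\in[0,+\infty)$, and $b_\e\gg\e^4$, and let both ends be clamped. The limit depends on the axial displacements $\xi_\pm$ and the deflections $w_\pm$ of the two edges. On regular fields it is
$$
\int_IG_{\lambda,\beta}\Big(\xi_-'+\frac{|w_-'|^2}2,\ \xi_+'+\frac{|w_+'|^2}2,\ \vartheta'\Big)\,dx_1,\qquad\vartheta=w_+-w_- .
$$
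\end{itemize}
The condition $b_\e\gg\e^4$ is optimal when $\lambda$ is finite. For $\beta=0$ we recover the tension-field energy of \cite{CDD}. For $\lambda=+\infty$ the density solves a problem for two functions of one variable. It follows that a constrained ribbon twisted by an angle $\Theta\ne0$ must shorten by more than $\e^2\Theta^2/(8\ell)$, which is the contraction of the creased helicoid of \cite{BM,CDD}. Far above this threshold its energy is that predicted by \eqref{sad}. At the threshold the energy blows up, and for homogeneous materials we find the exact rate and constant. They are attained by flat triangles joined by ridges that are not cylindrical.

Our results concern plate energies, not three-dimensional elasticity. We do not treat the range $\e^2\ll b_\e\ll1$, in which clamps twisted by a fixed angle force unbounded energy. For $\lambda=+\infty$ the recovery sequence needs a non-degeneracy condition, which is automatic if $\beta>0$ and the clamps are twisted.

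The coordinates along rulings that we use go back to Wunderlich \cite{Wu}; rulings enter the homogenization of plates in \cite{NO}. Cell formulas and cutting along good sections are standard in homogenization \cite{Mu}, and the relaxation of compression by wrinkles is as in \cite{CMM}. Section~\ref{ns} contains the definitions and the statements, and Section~\ref{proofs} the proofs.

\section{Narrow strips}\label{ns}

Let $I=(-\ell/2,\ell/2)$, $\omega=(-1/2,1/2)$, and $S=I\times\omega$. As in \cite{FHMP18}, an in-plane displacement $u$ and a deflection $v$ of $I\times\e\omega$ are represented on $S$ by $y(x)=(u_1,\e u_2)(x_1,\e x_2)$ and $w(x)=v(x_1,\e x_2)$. With $\nabla_\e=(\d_1,\e^{-1}\d_2)$, the curvature is $\nabla_\e^2w$ and the strain is
$$
\Gamma^\e(y,w)=\begin{pmatrix}\d_1y_1&\frac1{2\e}(\d_1y_2+\d_2y_1)\\[1ex]\frac1{2\e}(\d_1y_2+\d_2y_1)&\frac1{\e^2}\d_2y_2\end{pmatrix}+\frac12\nabla_\e w\otimes\nabla_\e w .
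$$
Let $Q(x,M)$ be measurable in $x\in S$ and quadratic in $M\in\R^{2\times2}_{\rm sym}$, with $C^{-1}|M|^2\le Q(x,M)\le C|M|^2$. For $y\in W^{1,2}(S;\R^2)$ and $w\in W^{2,2}(S)$ we set
$$
J_\e(y,w):=\int_S\Big(a_\e Q\big(x,\Gamma^\e(y,w)\big)+b_\e Q(x,\nabla_\e^2w)\Big)\,dx .
$$
We agree that $+\infty\cdot0=0$. Thus $a_\e=+\infty$ imposes $\Gamma^\e(y,w)=0$, which can be solved for $y$ exactly when $\det\nabla^2_\e w=0$.

\subsection{The heterogeneous model}

Put $n_m=(1,-m)$ and $q(x,m)=Q(x,n_m\otimes n_m)$, and denote by $\langle Q\rangle$ and $\langle q\rangle$ the averages over $x_2\in\omega$. Let $\oQ(x_1,\cdot,\cdot)$ be the convex envelope of the function of $(\kappa,\tau)$ that equals $\kappa^2\langle q\rangle(x_1,-\tau/\kappa)$ for $\kappa\ne0$, vanishes at the origin, and is $+\infty$ elsewhere. By \cite[Proposition~9]{FHMP16b}, this is the density that \cite{FHMP18} associates with the quadratic form $\langle Q\rangle(x_1,\cdot)$. Define
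$$
J^{HvK}(w,\vartheta):=\int_I\oQ(x_1,w'',\vartheta')\,dx_1,\qquad w\in W^{2,2}(I),\quad\vartheta\in W^{1,2}(I).
$$
If $b_\e=1$, then by \cite[Lemma~2.1]{FHMP18} sequences of bounded energy are compact, up to affine functions, for the convergence
\begin{equation}\label{conv1}
w_\e\weak w\ \text{ in }W^{2,2}(S),\qquad\nabla_\e w_\e\weak(w',\vartheta)\ \text{ in }W^{1,2}(S;\R^2).
\end{equation}

\begin{theorem}\label{H}
Let $b_\e=1$ and $\e^4a_\e\to+\infty$. Then $J_\e$ $\Gamma$-converges to $J^{HvK}$:
\begin{enumerate}
\item[(i)] {\rm(liminf inequality)} if \eqref{conv1} holds, then $\liminf J_\e(y_\e,w_\e)\ge J^{HvK}(w,\vartheta)$ for any $(y_\e)$;
\item[(ii)] {\rm(recovery sequence)} for every $(w,\vartheta)$ there are $(y_\e,w_\e)$ with $\Gamma^\e(y_\e,w_\e)=0$ that satisfy \eqref{conv1} and $\limsup J_\e(y_\e,w_\e)\le J^{HvK}(w,\vartheta)$.
\end{enumerate}
\end{theorem}

\begin{remark}
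Averaging and relaxing do not commute. Let $Q=|M|^2+8M_{11}^2$ for $x_2>0$ and $Q=|M|^2+8M_{22}^2$ for $x_2<0$. By \eqref{d} below, each of the two materials has Sadowsky density $8$ at $(\kappa,\tau)=(0,1)$, whereas $\oQ(0,1)=12$.
\end{remark}

\subsection{The taut model}

In the rest of this section we assume that $Q=Q(x_2,M)$. Except in Corollary~\ref{cor}, we also assume that
\begin{equation}\label{weights}
a_\e\to\lambda\in(0,+\infty],\qquad b_\e/\e^2\to\beta\in[0,+\infty),\qquad b_\e/\e^4\to+\infty .
\end{equation}
The substitution $(y,w)\mapsto(\e^2y,\e w)$ changes the weights into $(\e^4a_\e,\e^2b_\e)$. Hence the case $\lambda=+\infty$, $\beta=1$ concerns the functionals of Theorem~\ref{H}, magnified around the straight configuration.

We call a pair \emph{level} if, for some constants, it has the form
$$
y=\big(\xi_0+\rho x_2,\ \eta_0-\rho x_1-\tfrac12\vartheta_0^2x_2\big),\qquad w=w_0+\vartheta_0x_2 .
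$$
Level pairs have zero strain and zero curvature. We fix two of them, the \emph{clamps}. Let $\A$ be the class of pairs on $\R\times\omega$ that are $W^{1,2}\times W^{2,2}$ on bounded sets and agree with the first clamp for $x_1<-\ell/2$ and with the second for $x_1>\ell/2$.

For a function $f$ on $\R\times\omega$ let $f_\pm(x_1)=\int_\omega(1\pm6x_2)f\,dx_2$. If $f$ is affine in $x_2$, these are its values on the two edges. To a pair $(y,w)$ we attach
$$
z=(\xi_-,\xi_+,w_-,w_+),\qquad\xi_\pm:=(y_1)_\pm,\qquad\vartheta:=w_+-w_- .
$$
Let $\A_0$ be the class of pairs that agree with the clamps outside $S$, for which $y_1$ and $w$ are affine in $x_2$, $\xi_\pm\in BV_{\rm loc}(\R)$, $w_\pm\in W^{1,2}_{\rm loc}(\R)$, and
\begin{equation}\label{A0}
y_2=\xi_2(x_1)-\tfrac12x_2\vartheta^2,\qquad\xi_2'=\xi_--\xi_+-\tfrac12(w_-+w_+)'\vartheta\quad\text{in }\mathcal D'(\R).
\end{equation}

\begin{lemma}\label{comp}
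If $(y_\e,w_\e)\in\A$ and $\sup J_\e(y_\e,w_\e)<+\infty$, then $(w_\e)$ is bounded in $W^{1,2}(S)$ and, along a subsequence,
\begin{equation}\label{conv2}
y_\e\to y\ \text{ in }L^1(S;\R^2),\qquad w_\e\to w\ \text{ in }L^2(S)
\end{equation}
for some $(y,w)\in\A_0$.
\end{lemma}

The limit density is defined on the strip of unit width. A \emph{cell} of length $L$ is a pair $(U,V)$ on $\R\times\omega$, with the regularity above, that is level for $X_1<0$ and for $X_1>L$. With $\Sigma_L=(0,L)\times\omega$ and $\Gamma=\Gamma^1(U,V)$, its energy is
$$
\E_{\lambda,\beta}=\int_{\Sigma_L}\big(\lambda Q(X_2,\Gamma)+\beta Q(X_2,\nabla^2V)\big)\,dX .
$$
Its \emph{increment} is $[Z]=Z(L)-Z(0)$, where $Z=((U_1)_-,(U_1)_+,V_-,V_+)$. For $A=(u_-,u_+,p_-,p_+)\in\R^4$ let
$$
\G_{\lambda,\beta}(A):=\inf\Big\{\liminf_{n\to\infty}\frac{\E_{\lambda,\beta}(U_n,V_n)}{L_n}\ :\ (U_n,V_n)\text{ is a cell of length }L_n,\ \frac{[Z_n]}{L_n}\to A\Big\}.
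$$
We shall see that $\G=\G_{\lambda,\beta}$ is convex and lower semicontinuous, and that
\begin{equation}\label{inv}
\G_{\lambda,\beta}(A)=G_{\lambda,\beta}(e_-,e_+,\tau),\qquad e_\pm=u_\pm+\tfrac12p_\pm^2,\quad\tau=p_+-p_-,
\end{equation}
for some function $G_{\lambda,\beta}$. Let $\G^\infty$ be the recession function of $\G$ and write $Dz=z'\,dx_1+D^sz$. On $\A_0$ we define
$$
J^{TvK}(y,w):=\int_I\G(z')\,dx_1+\int_{\bar I}\G^\infty\Big(\frac{dD^sz}{d|D^sz|}\Big)\,d|D^sz| .
$$

\begin{theorem}\label{T}
Assume \eqref{weights}. Then $J_\e$, restricted to $\A$, $\Gamma$-converges to $J^{TvK}$ in the following sense:
\begin{enumerate}
\item[(i)] {\rm(liminf inequality)} if $(y_\e,w_\e)\in\A$ and $(y,w)\in\A_0$ satisfy \eqref{conv2}, then $\liminf J_\e(y_\e,w_\e)\ge J^{TvK}(y,w)$;
\item[(ii)] {\rm(recovery sequence)} let $(y,w)\in\A_0$ have finite energy and, if $\lambda=+\infty$, assume that
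\begin{equation}\label{ND}
\max\big\{\xi_-'+\tfrac12|w_-'|^2,\ \xi_+'+\tfrac12|w_+'|^2\big\}<0\quad\text{on a subset of $I$ of positive measure};
\end{equation}
then there are $(y_\e,w_\e)\in\A$ that satisfy \eqref{conv2} and $\limsup J_\e(y_\e,w_\e)\le J^{TvK}(y,w)$.
\end{enumerate}
If $\lambda=+\infty$, $\beta>0$, and the clamps have different angles $\vartheta_0$, then \eqref{ND} holds for every pair of finite energy.
\end{theorem}

\begin{remark}
Suppose that $\lambda<+\infty$ and $b_\e\le C\e^4$. Take any smooth $w$ matching the clamps, and solve $\Gamma^1_{22}=\Gamma^1_{12}=0$ for $y$ by integrating in $x_2$. The pair $(y,w)$ has bounded energy, but $w$ need not be affine in $x_2$. So the last condition in \eqref{weights} is necessary for Lemma~\ref{comp}.

Condition \eqref{ND} cannot be dropped when $\beta=0$. At the threshold of Corollary~\ref{cor}(i) below, the affine state has zero limit energy, but no pair in $\A$ has zero strain.
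\end{remark}

\subsection{The energy density}

For $t\in\omega$ and $|\sigma|\le2$ define
\begin{gather*}
c_0(t)=\min\{Q(t,M):M_{11}=1\},\qquad c_1(t)=\min\{Q(t,M):M_{11}=0,\ M_{12}=1\},\\
e(t)=(\tfrac12-t)e_-+(\tfrac12+t)e_+-\tfrac12\tau^2(\tfrac14-t^2),\qquad\phi(m,\sigma)=\int_\omega\frac{q(t,m)}{1+t\sigma}\,dt,\\
\psi(\sigma)=\int_\omega\frac{dt}{1+t\sigma}=\frac1\sigma\log\frac{2+\sigma}{2-\sigma},\qquad\Pi(p,\sigma)=p^2-\frac{p\sigma}2+\frac14,
\end{gather*}
and let
$$
K:=\int_{-1/2}^{1/2}\ \inf_{|\sigma|<2}\sqrt{\psi(\sigma)\Pi(p,\sigma)}\ dp\ >0 .
$$

\begin{theorem}\label{D}
\begin{enumerate}
\item[(i)] If $\lambda<+\infty$, then
$$
\int_\omega\big(\lambda c_0\max\{e,0\}^2+\beta c_1\tau^2\big)\,dt\le G_{\lambda,\beta}(e_-,e_+,\tau)\le\int_\omega\big(\lambda c_0e^2+\beta c_1\tau^2\big)\,dt .
$$
The first inequality is an equality if $\beta=0$, or if $e\ge0$ on $\omega$.
\item[(ii)] $G_{\infty,0}$ is $0$ where $\max\{e_-,e_+\}\le0$ and $+\infty$ elsewhere. For $\beta>0$, $\G_{\infty,\beta}$ is the lower semicontinuous envelope of
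$$
A\mapsto\inf\Big\{\beta\fint\phi(m,m')|p'|^2\ :\ \fint p\Big(1\pm\frac{m'}2\Big)=p_\pm,\ \ \fint p^2\Big(1\pm\frac{m'}2\Big)=-2u_\pm\Big\},
$$
where $(m,p)\in W^{1,\infty}\times W^{1,2}_{\rm loc}$ is periodic, with arbitrary period, and $|m'|\le2$. It is finite if $\max\{e_-,e_+\}<0$. It is infinite if $\max\{e_-,e_+\}>0$, or if $\max\{e_-,e_+\}=0$ and $\tau\ne0$.
\item[(iii)] Let $e<0$, $\tau\ne0$, and $\gamma=\sqrt{4+24|e|/\tau^2}-2$. Then
$$
\oQ(0,\tau)\le G_{\infty,1}(e,e,\tau)\le(1+\gamma^{-1})\,\oQ(0,\tau).
$$
\item[(iv)] If $Q$ does not depend on $x$, then, as $e/\tau^2\uparrow0$,
$$
G_{\infty,1}(e,e,\tau)=(1+o(1))\,K^2\,\oQ(0,1)\,\frac{\tau^4}{2|e|}.
$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $a_\e=+\infty$ and $b_\e=1$. Let the left clamp be $(0,0)$ and the right one be $y=(-\Delta_\e,-\frac12\e^2\Theta^2x_2)$, $w=\e\Theta x_2$, with $\Theta\ne0$. Thus the ribbon is twisted by $\Theta$ and shortened by $\Delta_\e$. Let $\mathcal I_\e=\inf_\A J_\e$.
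\begin{enumerate}
\item[(i)] If $\Delta_\e\le\e^2\Theta^2/(8\ell)$, then $\mathcal I_\e=+\infty$.
\item[(ii)] If $\Delta_\e=\e^2\big(\Theta^2/(8\ell)-\ell e\big)$ with $e<0$, then $\mathcal I_\e\to\ell\,G_{\infty,1}(e,e,\Theta/\ell)$.
\item[(iii)] If $\e^2\ll\Delta_\e\ll1$, then $\mathcal I_\e\to\ell\,\oQ(0,\Theta/\ell)$.
\end{enumerate}
\end{corollary}

\begin{remark}
The constant $K$ does not depend on the material. Cylindrical ridges correspond to $\sigma=0$ and give the strictly larger constant $\int_\omega\sqrt{p^2+1/4}\,dp\approx0.57$; numerical quadrature gives $K\approx0.34$. For isotropic materials, the triangles used in the proof of Theorem~\ref{D}(iv) are right isosceles.
\end{remark}

\section{Proofs}\label{proofs}

We prove Theorem~\ref{H} first, then Theorem~\ref{D}, and then Theorem~\ref{T}. Except in the proof of Theorem~\ref{H}, the form $Q$ is independent of the first variable.

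We call $V\in W^{2,2}$ \emph{developable} if $\det\nabla^2V=0$. Since $\operatorname{curl}\operatorname{curl}\Gamma=-\det\nabla^2V$, a weak $W^{2,2}$ limit of deflections whose strains tend to zero in $L^2$ is developable. This remains true if affine functions are subtracted from the deflections.

Let $m$ be bounded, with $|m'|\le2$. Then $\Phi(s,t)=(s+tm(s),t)$ is a locally bi-Lipschitz homeomorphism of $\R\times\omega$, with Jacobian $j=1+tm'(s)$. Suppose that $\sup|m'|<2$ and $p\in W^{1,2}_{\rm loc}(\R)$. Choose $P$ and $r$ with $P'=p$ and $r'=-mp'$, and define the \emph{ruled function} $V$ by $V\circ\Phi=P+t(mp+r)$. Then $\nabla V\circ\Phi=(p,r)$, so $V$ is developable and
\begin{equation}\label{ruled}
\d_1V\circ\Phi=p,\qquad\nabla^2V\circ\Phi=\frac{p'}{j}\,n_m\otimes n_m .
\end{equation}
Its bending energy is $\int\phi(m,m')|p'|^2\,ds$. As $q$ is a quartic polynomial comparable to $1+m^4$, for $|\sigma|\le2$ and $0<\eta<1/2$ we have
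\begin{equation}\label{shrink}
\phi\big((1-\eta)m,(1-\eta)\sigma\big)\le\min\big\{(1+C\eta)\phi(m,\sigma),\ C(1+m^4)/\eta\big\}.
\end{equation}

We use the following theorem of Kirchheim and Pakzad \cite{Ki,Pa}. A developable function on an open rectangle is of class $C^1$. Every point either is \emph{flat}, meaning that $\nabla V$ is constant near it, or lies on a segment with endpoints on the boundary along which $\nabla V$ is constant.

The segments through non-flat points are called \emph{rulings}. They are pairwise disjoint and contain no flat points. Indeed, a non-flat point $X$ is a limit of non-flat points $X_n$ with $\nabla V(X_n)\ne\nabla V(X)$. Otherwise, near $X$, the gradient would be locally constant on $\{\nabla V\ne\nabla V(X)\}$, and by continuity this set would be empty. The rulings through $X_n$ avoid any ruling through $X$, hence converge to it. So that ruling is unique and has no flat point.

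Being disjoint, the rulings have a locally Lipschitz direction. By the chain rule, this direction lies a.e.\ in the kernel of $\nabla^2V$. We say that a ruling parallel to $(m,1)$ has \emph{slope} $m$, and that a horizontal one has infinite slope. Thus, a.e.\ outside the rulings with slope in $[-R,R]$,
\begin{equation}\label{steep}
|\d_{12}V|\le R^{-1}|\nabla^2V|,\qquad|\d_{11}V|\le R^{-2}|\nabla^2V| .
\end{equation}

\begin{lemma}\label{proj}
Let $V$ be developable on $\Sigma_L$, let $1\le R<L/4$, and let $B=(2R,L-2R)$. There are $m:\R\to[-R,R]$ with $|m'|\le2$, a function $p\in W^{1,2}(B)$, and a measurable set $\RR\subset B$ such that:
\begin{enumerate}
\item[(a)] \eqref{ruled} holds a.e.\ on $\RR\times\omega$;
\item[(b)] $\Phi((B\setminus\RR)\times\omega)$ meets no ruling with slope in $[-R,R]$;
\item[(c)] for a.e.\ $s\in B$,
$$
|p'|^2\le\int_\omega|\d_{11}V\circ\Phi|^2j\,dt,\qquad\int_\omega|\d_1V\circ\Phi-p|^2\,dt\le\frac C{R^2}\int_\omega|\nabla^2V\circ\Phi|^2j\,dt .
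$$
\end{enumerate}
\end{lemma}

\begin{proof}
The rulings with slope in $[-R,R]$ that meet $(R,L-R)\times\{0\}$ join the two long sides. Since they are disjoint, their slope is a $2$-Lipschitz function of the abscissa of the intersection point. Let $m$ be a $2$-Lipschitz extension with values in $[-R,R]$, and let $\RR$ be the set of those abscissae that lie in $B$. A ruling with slope in $[-R,R]$ that meets $\Phi(B\times\omega)$ is one of the rulings just considered. So (b) follows from the injectivity of $\Phi$.

Put $f=\d_1V\circ\Phi$ and $p=\int_\omega f\,dt$. Then $\d_sf=j\,\d_{11}V\circ\Phi$ and $\d_tf=m\,\d_{11}V\circ\Phi+\d_{12}V\circ\Phi$. On $\RR\times\omega$ we have $f=p$, which gives (a). The first estimate in (c) is Jensen's inequality, because $\int_\omega j\,dt=1$. The second follows from (b), \eqref{steep}, and Legendre's inequality $\int_\omega|f-p|^2\le\frac12\int_\omega(\frac14-t^2)|\d_tf|^2$, because $\frac14-t^2\le j$.
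\end{proof}

\begin{lemma}\label{calib}
Let $\oQ^*$ be the convex conjugate of $\oQ$. If $L>8$, $\zeta\in\R^2$, and $V$ is developable on $\Sigma_L$, then
$$
\int_{\Sigma_L}\big(Q(X_2,\nabla^2V)-\zeta\cdot\nabla\d_1V\big)\,dX\ge-L\,\oQ^*(\zeta)-C|\zeta|^2L^{1/3}.
$$
\end{lemma}

\begin{proof}
Let $g(m)=(\zeta\cdot n_m)^2/(4\langle q\rangle(m))$. Then $\oQ^*(\zeta)=\sup g$ and $\int_\R g\le C|\zeta|^2$. Let $\bar t(m)=\int_\omega t\,q(t,m)\,dt/\langle q\rangle(m)$, so that $|\bar t|\le\frac12$. The Cauchy--Schwarz inequality gives
$$
\frac1{\phi(m,\sigma)}\le\frac{1+\sigma\bar t(m)}{\langle q\rangle(m)} .
$$
Apply Lemma~\ref{proj} with $R=L^{1/3}$. The integral over $\Phi(\RR\times\omega)$ equals
$$
\int_\RR\big(\phi(m,m')|p'|^2-(\zeta\cdot n_m)p'\big)\,ds\ge-\int_\RR g(m)\big(1+m'\bar t(m)\big)\,ds\ge-\int_0^Lg(m)\big(1+m'\bar t(m)\big)\,ds .
$$
The term $g(m)\bar t(m)m'$ is the derivative of a function bounded by $C|\zeta|^2$. So the right-hand side is at least $-L\oQ^*(\zeta)-C|\zeta|^2$. On $\Phi((B\setminus\RR)\times\omega)$ the integrand is at least $-C|\zeta|^2R^{-2}$, by \eqref{steep}. On the remaining set, which has area $4R$, it is at least $-C|\zeta|^2$.
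\end{proof}

\begin{proof}[Proof of Theorem~\ref{H}--(i)]
Pass to a subsequence along which the energies tend to their lower limit, assumed finite. We may also assume that the energy densities, integrated over $\omega$, converge weakly$^*$ to a measure $\mu$ on $I$. Fix $\zeta\in\R^2$ and $L>8$. For $x_1\in I$ and small $\e$, evaluate $\big(\e^{-3}(y_\e)_1,\e^{-4}(y_\e)_2\big)$, $\e^{-2}w_\e$, and $Q$ at $(x_1+\e X_1,X_2)$, and call the results $U$, $V$, and $Q_\e$. Then $\nabla^2V=\nabla_\e^2w_\e$ and $\Gamma=\e^{-2}\Gamma^\e(y_\e,w_\e)$. Set
$$
g_\e(x_1)=\frac1L\int_{\Sigma_L}\big(\e^4a_\e Q_\e(X,\Gamma)+Q_\e(X,\nabla^2V)-\zeta\cdot\nabla\d_1V\big)\,dX\ \ge-C|\zeta|^2 .
$$

Let $x_1$ be a Lebesgue point of the coefficients of $Q$, regarded as functions from $I$ to $L^1(\omega)$. Along any subsequence on which $g_\e(x_1)$ is bounded, $\Gamma\to0$ in $L^2$, and $V$ is bounded in $W^{2,2}(\Sigma_L)$ up to affine functions. Its weak limits are therefore developable. The coefficients of $Q_\e$ are bounded and converge in $L^1$ to those of $Q((x_1,X_2),\cdot)$. Convexity and Lemma~\ref{calib} give
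$$
\liminf g_\e(x_1)\ge-\oQ^*(x_1,\zeta)-C|\zeta|^2L^{-2/3}.
$$
For $0\le\varphi\in C_c(I)$, \eqref{conv1} implies $\int\varphi g_\e\,dx_1\to\int\varphi\,d\mu-\int\varphi\,\zeta\cdot(w'',\vartheta')\,dx_1$. Apply Fatou's lemma and let $L\to\infty$. This yields $\mu\ge\big(\zeta\cdot(w'',\vartheta')-\oQ^*(x_1,\zeta)\big)dx_1$. We conclude by taking the supremum over rational $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{H}--(ii)]
We follow \cite{FHMP18}. The relaxation theorem \cite[Proposition~9]{FHMP16b}, applied to $\langle Q\rangle$, provides $M^k\in L^2(I;\R^{2\times2}_{\rm sym})$ such that $\det M^k=0$, $(M^k_{11},M^k_{12})\weak(w'',\vartheta')$, and $\int_I\langle Q\rangle(x_1,M^k)\,dx_1\to J^{HvK}(w,\vartheta)$. By strong approximation we may assume that $M^k=\kappa\,n_{\hat m}\otimes n_{\hat m}$ with $\kappa,\hat m\in C_c^\infty(\R)$.

For small $\e$, let $V$ be the ruled function with $m(s)=\hat m(\e s)$ and $p'(s)=\kappa(\e s)$, and put $w_\e^k(x)=\e^2V(x_1/\e,x_2)$. By \eqref{ruled}, $\det\nabla_\e^2w_\e^k=0$ and $\nabla_\e^2w_\e^k\to M^k(x_1)$ uniformly. The bending energy thus tends to $\int_I\langle Q\rangle(x_1,M^k)\,dx_1$. Add affine functions so that the averages of $w^k_\e$ and $\nabla_\e w^k_\e$ are those of $w$ and $(w',\vartheta)$, solve $\Gamma^\e=0$ for $y^k_\e$, and take a diagonal sequence.
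\end{proof}

We turn to cells. For $c\in\R^2$, a constant $c_*$, and an infinitesimal rigid displacement $r$, the \emph{motion}
$$
(U,V)\mapsto\big(U-Vc-\tfrac12(c\cdot X)c+r,\ V+c\cdot X+c_*\big)
$$
preserves $\Gamma$ and $\nabla^2V$. The motions with $c\cdot e_1=0$, which we call \emph{level}, form a group that acts transitively on level pairs. They also preserve $\d_1V$ and
\begin{equation}\label{Z}
(U_1)_\pm'=\int_\omega(1\pm6X_2)\big(\Gamma_{11}-\tfrac12|\d_1V|^2\big)\,dX_2,\qquad V_\pm'=\int_\omega(1\pm6X_2)\,\d_1V\,dX_2 .
\end{equation}
Two cells can therefore be concatenated, after a translation and a level motion of the second one. Lengths, increments, and energies then add up. It follows that $\G$ is convex; it is lower semicontinuous by its definition.

To prove \eqref{inv}, concatenate many copies of a cell and apply a motion with $c=(k,0)$. This replaces $(u_\pm,p_\pm)$ by $(u_\pm-kp_\pm-\frac12k^2,\,p_\pm+k)$. To obtain a cell again, attach at both ends a strain-free cylindrical piece that brings $\d_1V$ back to $0$. Its energy and increment do not depend on the number of copies. So $\G$ is invariant under this replacement, which is \eqref{inv}.

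If $m$ and $p$ vanish outside $(0,L)$ and $\sup|m'|<2$, the ruled function gives a cell with $\Gamma=0$. Its increment is
\begin{equation}\label{incr}
[V_\pm]=\int_0^Lp\Big(1\pm\frac{m'}2\Big)ds,\qquad[(U_1)_\pm]=-\frac12\int_0^Lp^2\Big(1\pm\frac{m'}2\Big)ds .
\end{equation}
Conversely, every cell with $\Gamma=0$ satisfies \eqref{ruled} and \eqref{incr} for some $m$ and $p$ that vanish outside $(0,L)$, with $|m'|\le2$. Indeed, its rulings lie in $[0,L]\times\omega$. Apply Lemma~\ref{proj} on a long piece of the strip with $R>L$, choosing the extension $m$ to vanish outside $(0,L)$. The segments with $s\notin\RR$ consist of flat points, so \eqref{ruled} holds on them too.

Finally, we set
$$
N(s_1,s_2)=\int_{(s_1,s_2)\times\omega}\big(1+|\d_1V|^2+|\nabla^2V|^2\big)\,dX,
$$
and we call $N(s_1,s_2)+\int_{(s_1,s_2)\times\omega}|\Gamma|^2\,dX$ the \emph{size} of $(U,V)$ on $(s_1,s_2)$.

\begin{lemma}\label{flat}
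Let $(U,V)$ be defined on $\Sigma_L$, with $L>2$, and have size at most $M$ on $(0,1)$ and on $(L-1,L)$. There is a cell of length $L$ that agrees with $(U,V)$ on $(1,L-1)\times\omega$ and has size at most $C(M)$ on these two intervals.
\end{lemma}

\begin{proof}
Consider one of the two squares. After a level motion, $V$ and $\d_2V$ have mean zero on it, so $V$ is bounded in $W^{2,2}$ by $C(M)$. By the Sobolev and Korn inequalities, $U$ is then bounded in $W^{1,2}$ after a further rigid displacement. Multiply the pair by a cut-off function of $X_1$ and undo the motion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}--(i)]
Let a cell have increment $LA$. On almost every line $X_2=t$, the averages over $(0,L)$ satisfy $\fint\Gamma_{11}\ge e(t)$, $\fint\d_{11}V=0$, and $\fint\d_{12}V=\tau$. Jensen's inequality gives the lower bound. The same argument shows that $G_{\infty,\beta}=+\infty$ unless $e_\pm\le0$.

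For the upper bound, let $u(t)$ and $p(t)$ be the affine functions with edge values $u_\pm$ and $p_\pm$, so that $e=u+\frac12p^2$. For smooth functions $f,g_1,g_2$ of $X_2$ put
$$
V=X_1p+f,\qquad U_1=X_1u+g_1,\qquad U_2=-\tfrac12X_1^2(u'+\tau p)-\tau X_1f+g_2 .
$$
Then $\d_{11}V=0$, $\d_{12}V=\tau$, $\d_{22}V=f''$, and
$$
\Gamma_{11}=e,\qquad2\Gamma_{12}=g_1'-\tau f+pf',\qquad\Gamma_{22}=g_2'+\tfrac12|f'|^2 .
$$
So $\d_{22}V$, $\Gamma_{12}$, and $\Gamma_{22}$ are arbitrary smooth functions of $X_2$, and we choose them nearly optimally. Lemma~\ref{flat} turns this pair into a cell of length $L$, changing its energy and increment by $O(1)$. Letting $L\to\infty$ gives the upper bound.

Let $\beta=0$, and let $a$ be smooth with support in $(1,L-1)\times\bar\omega$. Replace the cell by
$$
V+\frac an\sin(nX_1),\qquad U-\frac an\sin(nX_1)\nabla V-\frac{a^2}{8n}\sin(2nX_1)\,e_1 .
$$
The increment is unchanged, and as $n\to\infty$ the strain tends uniformly to $\Gamma+\frac14a^2e_1\otimes e_1$. Let $\frac14a^2$ approximate $\max\{-e,0\}$, and choose $\Gamma_{12}$ and $\Gamma_{22}$ nearly optimal for $\Gamma_{11}=\max\{e,0\}$. The lower bound is then attained in the limit.
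\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}--(ii)]
A cell with $\Gamma=0$ gives a periodic pair $(m,p)$ by repetition. Conversely, given a periodic pair, replace $m$ by $(1-\eta)m$, take many periods, and cut off first $p$ and then $m$ on bounded intervals. The formula now follows from \eqref{shrink} and \eqref{incr}.

Let $e_\pm\le0$. Take $m'=2$ on $(0,1)$ and $m'=-2$ on $(1,2)$. Choose $p\in L^2(0,2)$ with mean $p_+$ and mean square $-2u_+$ on $(0,1)$, and with mean $p_-$ and mean square $-2u_-$ on $(1,2)$. Then \eqref{incr} gives the increment $2A$. Approximating $p$ by test functions and $m$ by $(1-\eta)m$, we see that $A$ lies in the closure of $\{\G<+\infty\}$. By convexity, $\G$ is finite where $e_\pm<0$. For $\beta=0$, lower semicontinuity gives $\G=0$ where $e_\pm\le0$.

It remains to show that $\tau=0$ if $\beta>0$, $\G(A)<+\infty$, and, say, $e_+=0$. Take cells with bounded mean energy and $[Z]/L\to A$. Then $\fint(p-p_+)^2(1+m'/2)\to0$ and $\fint(p-p_+)m'\to\tau$. Let $H(p_+)=0$, and let $H'$ be the characteristic function of $\{|p-p_+|>\eta\}$. Since $\phi(m,\sigma)\ge C^{-1}m^2\psi(\sigma)$, an integration by parts gives
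$$
\Big|\fint(p-p_+)m'\Big|\le2\eta+\Big|\fint mH'(p)p'\Big|\le2\eta+C\Big(\fint\frac{H'(p)}{\psi(m')}\Big)^{1/2}.
$$
For every $\delta>0$ we have $1/\psi(\sigma)\le\delta+C_\delta(1+\sigma/2)$, because $\psi\ge1$ and $\psi(\sigma)\to+\infty$ as $\sigma\to-2$. The last average therefore tends to zero, and $|\tau|\le2\eta$ for every $\eta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}--(iii), (iv)]
Write $q$ for $\langle q\rangle$. We claim that
\begin{equation}\label{d}
d:=\min_{m_-<m_+}\frac{\sqrt{q(m_-)}+\sqrt{q(m_+)}}{m_+-m_-}=\sqrt{\oQ(0,1)} .
\end{equation}
Fix minimizers $m_\pm$. By the definition of $d$, we have $\sup_m(dm-\sqrt q)\le\inf_m(dm+\sqrt q)$. Hence there is $m_0$ with $\sqrt{q(m)}\ge d|m-m_0|$ for all $m$. This gives $\oQ(\kappa,\tau)\ge d^2(\tau+m_0\kappa)^2$. On the other hand, $\sqrt{\oQ}$ is a norm and $(0,1)=(n_{m_-}-n_{m_+})/(m_+-m_-)$. This proves \eqref{d}. Note also that $G_{\infty,1}(k^2e,k^2e,k\tau)=k^2G_{\infty,1}(e,e,\tau)$ for $k\ne0$, by scaling $V$.

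\emph{Lower bounds.} Apply Lemma~\ref{calib} to many copies of a cell. Since $\int\nabla\d_1V=(0,L\tau)$ on each copy, we get the lower bound in (iii).

For (iv), take cells that realize $\G(A)$ in the limit, where $p_\pm=\pm\frac12$ and $e_\pm=e$. Then $\fint(p\mp\frac12)^2(1\pm m'/2)\to2|e|$. The half-sum of these two integrands is $\Pi(p,m')$. Let $H(0)=0$, with $H'=\inf_\sigma\sqrt{\psi\Pi}$ on $\omega$ and $H'=0$ elsewhere. Then $H$ is odd and $1$-Lipschitz, and $H(\frac12)=K/2$. As $\phi=q\psi$, the Cauchy--Schwarz inequality gives
$$
\Big(\fint\phi(m,m')|p'|^2\,\fint\Pi(p,m')\Big)^{1/2}\ge d\fint|m-m_0|\,H'(p)|p'|\ge d\fint m'H(p).
$$
Write $m'=(1+m'/2)-(1-m'/2)$; both weights have mean $1$. Then
$$
\fint m'H(p)\ge K-\sum_\pm\fint\big|p\mp\tfrac12\big|\Big(1\pm\frac{m'}2\Big)\ge K-2\sqrt{2|e|}-o(1).
$$
Therefore $2|e|\,G_{\infty,1}(e,e,1)\ge d^2\big(K-2\sqrt{2|e|}\big)^2$ for small $|e|$.

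\emph{Upper bounds.} Let $\delta>0$. Let $\sigma(p)$ be odd with $\sup|\sigma|<2$, and let $v(p)$ be even, bounded, and bounded below by a positive constant. We build a periodic pair from four pieces:
\begin{enumerate}
\item a flat triangle, on which $p=\frac12$ and $m$ increases from $m_-$ to $m_+$ with $m'=2$;
\item a ridge, on which $p$ decreases to $-\frac12$, with $m'=\sigma(p)$ and $p'=-v(p)/(\delta\sqrt{q(m_+)})$;
\item a flat triangle, on which $p=-\frac12$ and $m$ decreases to $m_-$ with $m'=-2$;
\item a ridge, on which $p$ increases to $\frac12$, with $m'=\sigma(p)$ and $p'=v(p)/(\delta\sqrt{q(m_-)})$.
\end{enumerate}
By parity, $m$ takes the same value at both ends of a ridge, and $\fint p=\fint p^2m'=0$. Hence $e_-=e_+=e$, where $-2e=\fint p^2-\tau^2/4$ and $\tau=\fint pm'$.

For (iii) take $\sigma=0$, $v=1$, and $\delta=\gamma/d$. The period is $(m_+-m_-)(1+\gamma)$, and $\tau=1/(1+\gamma)$. The mean energy is $d^2\tau^2(1+\gamma^{-1})$. Moreover $\fint p^2=\tau(3+\gamma)/12$, so that $24|e|/\tau^2=\gamma^2+4\gamma$. This proves (iii), by homogeneity.

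For (iv), choose $\sigma$ so that $K_\sigma=\int_\omega\sqrt{\psi(\sigma(p))\Pi(p,\sigma(p))}\,dp$ is close to $K$, and take $v=\sqrt{\Pi/\psi}$. As $\delta\to0$, the period is $m_+-m_-+O(\delta)$, $\tau=1+O(\delta)$, and $m=m_\pm+O(\delta)$ on the ridges. On the triangles $\Pi(p,m')=0$. Using $p$ as the variable on the ridges, we find
$$
\fint\phi(m,m')|p'|^2=(1+O(\delta))\frac{dK_\sigma}\delta,\qquad-2e=\fint\Pi(p,m')-\frac{(\tau-1)^2}4=(1+O(\delta))\,\delta dK_\sigma .
$$
The ratio $e/\tau^2$ is continuous in $\delta$, so it takes all small negative values. Homogeneity and $K_\sigma\to K$ finish the proof.
\end{proof}

The proof of Theorem~\ref{T} needs two more facts about cells. The first realizes increments exactly. The second shows that a large stretching stiffness is almost as good as the constraint.

\begin{lemma}\label{exact}
Let $A_0$ be an interior point of $\{\G<+\infty\}$, and let $g>\G(A_0)$. For all large $L$, and all $A$ in a neighbourhood of $A_0$ independent of $L$, there is a cell of length $L$ with increment $LA$, energy at most $Lg$, and size at most $CL$. For fixed $L$, the motion relating its two ends depends continuously on $A$.
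\end{lemma}

\begin{proof}
Let $\mathcal K\subset\R^6$ be the set of triples $(L,[Z],E)$, where $E$ is at least the energy of a cell with length $L$ and increment $[Z]$. It is closed under addition.

We first show that $\mathcal K$ contains a ball. Fix a compactly supported $m$ with $\sup|m'|<2$, and a test function $p\ge0$, $p\not\equiv0$, supported where $m'=1$. Concatenate the ruled cells given by $(0,s_1p)$, $(0,s_2p)$, $(m,s_3p)$, $(m,s_4p)$, and a level piece of variable length. By \eqref{incr}, up to nonzero constant factors the increment is given by
$$
s_1^2+s_2^2+(1\pm\tfrac12)(s_3^2+s_4^2),\qquad s_1+s_2+(1\pm\tfrac12)(s_3+s_4).
$$
This map is a local diffeomorphism at $s=(1,-1,1,-1)$. So $\mathcal K$ contains a ball, with centre $k_0$ say, realized by a continuous family of cells of bounded size.

The point $(1,A_0,g)$ is interior to the closure of the convex cone generated by $\mathcal K$, hence to the cone itself. Therefore $(1,A_0,g)=\delta k_0+\sum_{i=1}^n\delta_ik_i$ with $\delta,\delta_i>0$ and $k_i\in\mathcal K$. Define $k$ by
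$$
L(1,A,g)=\lfloor L\delta\rfloor k+\sum_i\lfloor L\delta_i\rfloor k_i .
$$
Then $k$ is affine in $A$, and it lies in the ball if $L$ is large and $A$ is close to $A_0$. Concatenate the corresponding cells.
\end{proof}

\begin{lemma}\label{key}
Let $\beta>0$, and suppose that $\G_{\lambda,\beta}(A)\ge\zeta\cdot A-\zeta_0$ for all $A$. For every $\eta>0$ there is a finite $\lambda_0\le\lambda$ such that every cell satisfies
$$
\E_{\lambda_0,\beta}+\eta N(0,L)\ge\zeta\cdot[Z]-\zeta_0L .
$$
\end{lemma}

\begin{proof}
Only the case $\lambda=+\infty$ needs a proof. By \eqref{Z}, there are affine functions $h_1,h_2$ such that
$$
\zeta_0L-\zeta\cdot[Z]=\int_{\Sigma_L}\big(h(X_2,\d_1V)-2h_2(X_2)\Gamma_{11}\big)\,dX,\qquad h(t,p):=\zeta_0+h_1(t)p+h_2(t)p^2 .
$$
Put $F(V)=\beta Q(X_2,\nabla^2V)+h(X_2,\d_1V)$. By hypothesis, $\int_{\Sigma_L}F(V)\ge0$ for every cell with $\Gamma=0$. Let $0<\eta<1/2$, and write $N=N(0,L)$.

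\emph{Step 1.} There are $\varrho$ and $C_\eta$ such that, for $L>2\varrho$, every developable $V$ on $\Sigma_L$ satisfies
$$
\Psi(V):=\int_{\Sigma_L}F(V)\,dX+C\eta N+C_\eta\big(N(0,\varrho)+N(L-\varrho,L)\big)\ge0 .
$$
Let $n=\lceil\eta^{-2}\rceil$, $R_*=\eta^{-n}$, and $\varrho=5R_*$. For some $R\in\{\eta^{-1},\dots,\eta^{-n}\}$, the rulings whose slope has modulus in $(R,R/\eta]$ contribute at most $\eta^2N$ to $\int|\nabla^2V|^2$. Take $m$, $p$, and $\RR$ from Lemma~\ref{proj} for this $R$, and let $B'=(4R_*,L-4R_*)$. Parts (b) and (c) of that lemma, together with \eqref{steep} for $R$ and for $R/\eta$, give
\begin{equation}\label{err}
\int_{B'\setminus\RR}|p'|^2\le\frac{2\eta^2}{R^4}N,\qquad\int_{B'\times\omega}|\d_1V\circ\Phi-p|^2\le C\eta^2N,\qquad\int_{B'}p^2\le CN .
\end{equation}
Let $\tilde p=\chi p$, where the cut-off function $\chi$ equals $1$ on $B'$ and vanishes outside $(3R_*,L-3R_*)$. Let $\tilde m=(1-\eta)m$ on the latter interval, extended so that it vanishes outside $(0,L)$ and $|\tilde m'|\le2(1-\eta)$. This pair defines a ruled cell, so
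$$
0\le\int_0^L\Big(\beta\phi(\tilde m,\tilde m')|\tilde p'|^2+\int_\omega h(t,\tilde p)(1+t\tilde m')\,dt\Big)ds .
$$
By \eqref{shrink}, Lemma~\ref{proj}(a), and \eqref{err}, the integral over $B'$ is at most $\int_{\Phi(B'\times\omega)}F(V)+C\eta N$. By \eqref{shrink} and Lemma~\ref{proj}(c), the rest is at most $C_\eta(N(0,\varrho)+N(L-\varrho,L))$. The same quantity bounds the integral of $|F(V)|$ outside $\Phi(B'\times\omega)$. This proves the claim.

\emph{Step 2.} For fixed $L>2\varrho$ there is $\lambda_1$ such that every pair on $\Sigma_L$ satisfies
\begin{equation}\label{window}
\Psi(V)+\eta N+\lambda_1\int_{\Sigma_L}|\Gamma|^2\,dX\ge0 .
\end{equation}
Suppose instead that $(U_n,V_n)$ violates \eqref{window} with $\lambda_1=n$. Then $\int|\Gamma_n|^2\le CN_n/n$, and $N_n\ge L$. So the strain $\Gamma_n/N_n$ of the pair $(U_n/N_n,V_n/\sqrt{N_n})$ tends to zero in $L^2$. Up to affine functions of $X_2$, a subsequence of $V_n/\sqrt{N_n}$ converges weakly in $W^{2,2}$ to a developable function $W$. The functional $\Psi$ is the sum of a nonnegative quadratic form in $\nabla^2V$ and a quadratic polynomial in $\d_1V$, and $\d_1V_n/\sqrt{N_n}\to\d_1W$ strongly in $L^2$. Hence
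$$
\Psi(V_n)\ge\Psi(\sqrt{N_n}\,W)-o(N_n)\ge-o(N_n)
$$
by Step~1. This contradicts $\Psi(V_n)<-\eta N_n$.

\emph{Step 3.} Fix $L>2\varrho$ with $2C_\eta\varrho\le\eta L$. Given a cell of any length $L_1$, concatenate infinitely many copies of it. Apply \eqref{window} on $(s,s+L)\times\omega$ and integrate over $s\in(0,L_1)$. All integrands are $L_1$-periodic, so we obtain
$$
\int_{\Sigma_{L_1}}\big(F(V)+\lambda_1|\Gamma|^2\big)\,dX+(C+2)\eta N(0,L_1)\ge0 .
$$
Since $|2h_2\Gamma_{11}|\le\eta+C|\Gamma|^2/\eta$ and $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{comp}]
Write $\Gamma^\e=\Gamma^\e(y_\e,w_\e)$. This field is bounded in $L^2$, and $\|\d_{22}w_\e\|_{L^2}\le C\e^2b_\e^{-1/2}\to0$. Moreover,
$$
\frac12\int_S|\d_1w_\e|^2\,dx=\int_S\Gamma^\e_{11}\,dx-\int_S\d_1(y_\e)_1\,dx\le C,
$$
since the last integral is fixed by the clamps. We use the interpolation inequality $\|\d_2f\|_{L^2}\le C(\|f\|_{L^2}+\|\d_{22}f\|_{L^2})$. It shows that $(w_\e)$ is bounded in $W^{1,2}$. Along a subsequence it converges in $L^2$ to a function $w$ that is affine in $x_2$, and the same inequality gives $\d_2w_\e\to\vartheta$ strongly in $L^2$.

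The symmetrized gradient of $y_\e$ is now bounded in $L^1$ on bounded sets, and $y_\e$ is fixed for $x_1<-\ell/2$. By the Korn--Poincar\'e inequality in $BD$ and the compact embedding of $BD$ in $L^1$ \cite{Te}, a subsequence converges in $L^1$ on bounded sets to some $y$. Letting $\e\to0$ in $\e^2\Gamma^\e_{22}$ and $\e\Gamma^\e_{12}$ gives
$$
\d_2y_2=-\tfrac12\vartheta^2,\qquad\d_2y_1=-\d_1y_2-\vartheta\,\d_1w .
$$
Hence $y_1$ is affine in $x_2$ and \eqref{A0} holds. Finally, $\d_1y_1$ is a measure, so $\xi_\pm\in BV_{\rm loc}(\R)$.
\end{proof}

The bounds in this proof do not use the constant $\eta_0$ of the right clamp. In what follows we pass to the strip of unit width by evaluating $(\e^{-1}y_1,\e^{-2}y_2)$ and $\e^{-1}w$ at $(\e X_1,X_2)$. The resulting pair $(U,V)$ satisfies $\Gamma=\Gamma^\e(y,w)$, $\nabla^2V=\e\nabla^2_\e w$, and $z(x_1)=\e Z(x_1/\e)$. A pair in $\A$ becomes, after a translation, a cell of length $\ell/\e$, and
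\begin{equation}\label{scale}
J_\e(y,w)=\e\,\E_{a_\e,\,b_\e/\e^2}(U,V).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T}--(i)]
We may assume that the energies converge to a finite limit.

Suppose first that $\beta=0$. Along a subsequence, $\Gamma^\e_{11}\weak\Gamma^0$ in $L^2(\R\times\omega)$, and $\Gamma^0=0$ if $\lambda=+\infty$. By lower semicontinuity, $\d_1y_1+\frac12|\d_1w|^2\le\Gamma^0$ as measures. Thus $D^s\xi_\pm\le0$, and $\Gamma^0\ge e(x_2)$ a.e., where $e$ is computed from $z'(x_1)$. By Theorem~\ref{D}(i),(ii), the singular term in $J^{TvK}$ vanishes, and
$$
J^{TvK}(y,w)\le\lambda\int_Sc_0|\Gamma^0|^2\,dx\le\liminf J_\e(y_\e,w_\e).
$$

Now let $\beta>0$. Integrate the densities of the energy and of the size over $\omega$, and regard them as functions of $x_1\in\R$. They are bounded in $L^1_{\rm loc}$, by Lemma~\ref{comp}. Along a subsequence they converge weakly$^*$ to measures $\mu$ and $\nu$. By \eqref{Z}, $|z_\e'|$ is bounded by a multiple of the density of the size, and $z_\e'\,dx_1$ converges weakly$^*$ to $Dz$.

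Fix an affine minorant $\zeta\cdot A-\zeta_0$ of $\G$, numbers $\eta,\delta>0$, and points $s_1<s_2$ that are not atoms of $\mu+\nu$. Each of the intervals $(s_1-\delta,s_1)/\e$ and $(s_2,s_2+\delta)/\e$ contains a unit interval on which the size of $(U_\e,V_\e)$ is at most $C/\delta$. Use Lemma~\ref{flat} there, apply Lemma~\ref{key} to the resulting cell, and multiply by $\e$. The two modified squares contribute at most $\e C_{\delta,\eta}$. Since $\lambda_0\le\lambda$, letting $\e\to0$ and then $\delta\to0$ gives
$$
(\mu+\eta\nu)([s_1,s_2])\ge\zeta\cdot Dz([s_1,s_2])-\zeta_0(s_2-s_1).
$$
As $\eta$ and the interval are arbitrary, $\mu\ge\zeta\cdot Dz-\zeta_0\,dx_1$. Write $\G$ as the supremum of countably many affine minorants. Then $\G^\infty$ is the supremum of their linear parts. Comparing absolutely continuous and singular parts, we obtain $\mu(\bar I)\ge J^{TvK}(y,w)$.
\end{proof}

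\begin{proof}[Proof of Theorem~\ref{T}--(ii)]
We write $J^{TvK}(z)$ for the limit energy, which is convex in $z$. Let $\mathcal O$ be the interior of $\{\G<+\infty\}$. By Theorem~\ref{D}, $\mathcal O=\R^4$ if $\lambda<+\infty$, and $\mathcal O=\{e_\pm<0\}$ otherwise. By \eqref{A0}, a function $z$ with the right values outside $I$ corresponds to a pair in $\A_0$ exactly when
$$
\mathcal L(z):=\int_I\big(\xi_+-\xi_-+\tfrac12(w_-+w_+)'\vartheta\big)\,dx_1
$$
equals a number $\mathcal L_0$ determined by the clamps. With $A_*=(-\frac12,\frac12,0,0)$ we have $\mathcal L(z+fA_*)=\mathcal L(z)+\int_If$. Let $f_0=\max\{\ell/2-|x_1|,0\}$.

\emph{Step 1: reduction to continuous piecewise affine $z$ with slopes in $\mathcal O$.} Let $z^0$ be continuous, affine on $I$, and equal to $z$ outside $\bar I$. Its slope lies in $\mathcal O$. For $\lambda=+\infty$ this follows from \eqref{ND} and Jensen's inequality, since finite energy implies $e_\pm\le0$ and $D^s\xi_\pm\le0$.

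By \eqref{ND}, there are sets $B_1,B_2\subset I$ of equal positive measure, with $B_1$ to the left of $B_2$, on which $z'$ stays in a compact subset of $\mathcal O$. Let $f$ be the compactly supported primitive of $1_{B_1}-1_{B_2}$; then $\int f>0$. For small $\delta>0$ choose $r_\delta=O(\delta)$ so that $\tilde z=z+r_\delta fA_*$ satisfies
$$
\mathcal L\big((1-\delta)\tilde z+\delta z^0\big)=\mathcal L_0 .
$$
Since $\G$ is locally Lipschitz in $\mathcal O$, we have $J^{TvK}(\tilde z)\le J^{TvK}(z)+C\delta$.

Let $\hat z$ be the piecewise affine interpolant of $\tilde z$ on a fine partition of $I$. We take the interior nodes at continuity points, and use the outer values at $\pm\ell/2$. By Jensen's inequality, $J^{TvK}(\hat z)\le J^{TvK}(\tilde z)$. As the mesh tends to zero, $\hat z\to\tilde z$ in $L^1$, and the last two components converge in $W^{1,2}$. So there is $r$, tending to zero with the mesh, such that
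$$
z^*=(1-\delta)\hat z+\delta(z^0+rf_0A_*)
$$
satisfies $\mathcal L(z^*)=\mathcal L_0$. For a fine mesh, the slopes of $z^*$ lie in $\mathcal O$ and $J^{TvK}(z^*)\le J^{TvK}(z)+C\delta$. The associated pairs converge to $(y,w)$ in the sense of \eqref{conv2} as the mesh and then $\delta$ tend to zero. By a diagonal argument, it suffices to treat $z=z^*$.

\emph{Step 2: construction.} Fix $\eta>0$ and put $z^r=z+rf_0A_*$ for small $|r|$. Partition $I$ into finitely many intervals on which $z$ and $f_0$ are affine. Divide each of them into equal pieces of length $\e L$, where $L\in[L_0,2L_0]$ and $L_0$ is large but independent of $\e$. On each piece use the cell of Lemma~\ref{exact}, with $A=(z^r)'$ and $g=\G(z')+\eta$. Concatenate these cells starting from the left clamp, and rescale to a pair $(y^r_\e,w^r_\e)$.

The sizes of the cells are bounded, and their strain vanishes if $\lambda=+\infty$. So \eqref{weights} and \eqref{scale} give
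$$
J_\e(y_\e^r,w_\e^r)\le J^{TvK}(z)+\eta\ell+o(1),
$$
uniformly in $r$. The function $z^r_\e$ attached to this pair agrees with $z^r$ at the nodes. By \eqref{Z}, it differs from $z^r$ by $O(\e)$ in between.

For $x_1>\ell/2$ the pair is level and has the same value of $z$ as the right clamp. So it differs from that clamp only by a constant $\eta_\e(r)$ in $y_2$. This constant is continuous in $r$, by Lemma~\ref{exact}. By the proof of Lemma~\ref{comp}, for each $r$ the pairs converge to the pair determined by $z^r$, \eqref{A0}, and the left clamp. Hence $\eta_\e(r)\to-r\int f_0$. The intermediate value theorem provides $r_\e\to0$ with $\eta_\e(r_\e)=0$. The pairs $(y_\e^{r_\e},w_\e^{r_\e})$ belong to $\A$ and converge to $(y,w)$, by Lemma~\ref{comp}. We conclude by letting $\eta\to0$.

For the last assertion of the theorem, note that $\vartheta'\ne0$ on a set of positive measure if the clamps have different angles. By Theorem~\ref{D}(ii), finite energy then implies \eqref{ND}.
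\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
After the substitution $(y,w)\mapsto(\e^2y,\e w)$ we have $a_\e=+\infty$ and $b_\e=\e^2$. Every admissible pair is a cell. So \eqref{scale} gives, for each $\e$,
$$
\mathcal I_\e\ge\ell\,G_{\infty,1}(e_\e,e_\e,\Theta/\ell),\qquad e_\e=\frac{\Theta^2}{8\ell^2}-\frac{\Delta_\e}{\ell\e^2}.
$$
By Theorem~\ref{D}, this proves (i) and the lower bounds in (ii) and (iii). The upper bound in (ii) is Theorem~\ref{T}(ii) for the function $z$ that is affine on $I$.

For (iii), fix $\delta>0$ and a large number $D$. On the first interval of length $\delta$ use, in the original variables, the cylindrical bump $w=(\Delta_\e-D\e^2)^{1/2}f(x_1)$, where $f$ is a test function with $\frac12\int|f'|^2=1$. It produces the shortening $\Delta_\e-D\e^2$ at a cost $O(\Delta_\e)$. On the rest of $I$ apply (ii) with shortening $D\e^2$. Let $D\to\infty$, using Theorem~\ref{D}(iii), and then let $\delta\to0$.
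\end{proof}

\end{document}
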